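# Statistical Mechanics of DNA-Mediated Colloidal Binding with Quenched Grafting Disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the binding free energy of two DNA-coated surfaces whose linkers are anchored at random, frozen positions and compete for partners. The calculation starts from the full partition function and has controlled errors. At moderate binding strength we find the first correction to the standard mean-field theory in closed form. This yields a two-particle binding energy whose relative error is of second order in the statistical weight of one bridge. At strong binding we determine the free energy of dense coatings to within a bounded multiple of $k_BT$ per interaction area. The correction is then the logarithm of a screening length, with an explicit coefficient. As a result, mean-field theory fails qualitatively at low temperature: the fraction of unbound linkers decreases only as the inverse of the hybridization free energy, instead of exponentially.

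## I. INTRODUCTION

DNA coatings have been used for thirty years to program the assembly of small particles [1,2]. Aggregation and melting in these systems are governed by the free energy of the DNA bridges between two particles. Licata and Tkachenko [3] expressed this quantity through the hybridization free energy $\Delta G$, an effective concentration $c_{eff}$, and the mean number $\langle N\rangle$ of possible bridges. They observed that bound particles cannot readily reorient. It is therefore the free energy, and not the partition function, that must be averaged over the random grafting pattern. Their formula treats the bridges as independent, so it ceases to apply when linkers compete for partners.

Later models improved the counting of bridges [4,5]. The standard treatment of competition is now the self-consistent theory of Refs. [6,7], which has been combined with detailed polymer models and compared with experiment [8]. It has two versions. One retains the grafting points and must be solved numerically for each pattern. The other is a closed mean-field formula in which the pattern is replaced by a uniform density. Varilly et al. [6] found that the second version departs from simulations at low temperature when partners are few, and attributed this to Poisson fluctuations. To our knowledge, the averaged free energy with competition has not been calculated analytically beyond mean-field order.

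In this paper we carry out that calculation. We find that the effect of frozen disorder is not confined to sparse coatings. Every region of the contact contains an excess of one kind of linker. This excess must either remain unbound or be passed to distant regions through chains of tilted bridges. In two dimensions the cost of the second option grows logarithmically with distance, and some linkers stay free even when hybridization is very strong.

The logarithm is related to that of planar optimal matching [9], and our trial potential follows the electrostatic approach to that problem [10,11]. Those works concern the cost of a complete matching at zero temperature. Here the matching is partial, thermal and of bounded range, and the cutoff length is generated by the system itself. The balance that fixes this length resembles the Imry–Ma argument [12] and nonlinear screening in compensated semiconductors [13].

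The paper is arranged as follows. Section II.A defines the model and states the results. Section II.B treats moderate binding. Sections II.C–II.E treat strong binding by means of matching upper and lower bounds. Section III.A derives the fraction of unbound linkers, Section III.B gives the binding energy of two spheres, and Section III.C discusses experiments. Section IV is a summary.

## II. DNA-MEDIATED INTERACTIONS

### A. Description of the problem

Two parallel plates carry complementary linkers, of types $A$ and $B$. The anchors form independent Poisson processes of equal density $\sigma$. We set $k_B=1$ and measure lengths in units of $\ell$, the largest lateral distance that a bridge can span. The dimensionless density is $n=\sigma\ell^2$. A bridge between linkers $i\in A$ and $j\in B$ has the weight

$$K_{ij}=\frac{c_{eff}(x_i-x_j)}{c_o}\,e^{-\Delta G/T}\equiv\frac{\lambda}{n}\,k(x_i-x_j),\qquad \int k\,d^2r=1, \tag{1}$$

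where $c_o=1$ M. Thus $\lambda$ is the mean total weight of the bridges available to one linker. We assume that $k\ge0$ is radial and bounded, vanishes for $r>1$, and is bounded away from zero on some disc $r\le r_0$. These conditions hold for the freely jointed rods of Ref. [3] at any nonzero gap that they can span. Below, $C$ and $\kappa$ denote positive constants that depend only on $k$ and may change from line to line.

Each linker can take part in at most one bridge. On a periodic square of side $W$ we define

$$Z=\sum_{\mathcal M}\prod_{(ij)\in\mathcal M}K_{ij},\qquad G_W=\frac{\mathbb E\log Z}{W^2},\qquad G=\lim_{W\to\infty}G_W . \tag{2}$$

The sum runs over sets $\mathcal M$ of disjoint pairs, and $\mathbb E$ is the average over grafting patterns. The component averaged free energy per unit area is $-TG$.

Forbidding some bridges of linker $i$ lowers $\log Z$ by at most $\log(1+\sum_jK_{ij})$, whose mean is at most $\log(1+\lambda)$. By cutting a large system into squares, we see that the limit exists and that

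$$|G-G_W|\le 4n\log(1+\lambda)/W. \tag{3}$$

In mean-field theory [6,7] the unbound fraction $p$, the bound fraction $\theta$ and the free energy are given by

$$\theta=1-p=\lambda p^2,\qquad G_{MF}=n\,(-2\log p-\theta). \tag{4}$$

Our first result is the correction to this formula. With $\hat k$ the Fourier transform of $k$, let

$$\Gamma=\int\frac{d^2q}{(2\pi)^2}\left[\frac{s^2}{1-s^2}+\frac12\log(1-s^2)\right],\qquad s=\theta\,\hat k(q). \tag{5}$$

*For every $\lambda_0$, all $\lambda\le\lambda_0$ and all $n>0$,*

$$\left|G-G_{MF}+\Gamma\right|\le C(\lambda_0)\,\lambda^3/n. \tag{6}$$

The integral $\Gamma$ diverges as $p\to0$, so strong binding needs a separate treatment. Define

$$U=1+\max\{0,-\log np\},\qquad \xi=U\min\{p^{-1/2},n^{1/2}\},\qquad \mathcal A=\pi\int r^2k\,d^2r. \tag{7}$$

*There is an $n_0$, depending only on $k$, such that for $n\ge n_0$, $\lambda\ge1$ and $\log\xi\le n^{1/5}$,*

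$$\left|G-G_{MF}+\frac{\log\xi}{\mathcal A}\right|\le C. \tag{8}$$

*If in addition $\log\xi\le n^{1/6}$, the true fraction $\varphi$ of unbound linkers satisfies*

$$\kappa\,\frac{\max\{p,1/n\}}{U}\le\varphi\le C\,\frac{\max\{p,1/n\}}{U}. \tag{9}$$

The restrictions on $\xi$ are mild, since they allow $|\Delta G|/T$ to be exponentially large in a power of $n$.

The form of $\xi$ can be anticipated by a heuristic argument. A region of size $\xi$ has an excess of about $\sqrt n\,\xi$ linkers of one kind. When $np<1$, leaving them unbound costs about $TU$ each. Neutralizing the fluctuations on smaller scales costs about $T\log\xi$ per unit area. The total, $T(\log\xi+U\sqrt n/\xi)$, is smallest at $\xi=\sqrt n\,U$. The derivations below do not rely on this argument.

### B. Binding free energy at moderate strength

We first show that $G$ has an expansion in $\varepsilon=1/n$, and then identify the coefficients. In this subsection constants may depend on $\lambda_0$.

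By the Heilmann–Lieb theorem [14], the zeros of $Z$ as a polynomial in $\lambda$ are real and negative. Hence $Z=\prod_i(1+\lambda t_i)$, with as many numbers $t_i\ge0$ as there are $A$ linkers. Let $Z_{-i}$ be the partition function with linker $i$ removed. Counting the unbound $A$ linkers in two ways gives $\sum_iZ_{-i}/Z=\sum_i(1+\lambda t_i)^{-1}$. We expand the left side by iterating

$$Z_{-i}/Z=\Big(1+\sum_jK_{ij}Z_{-i-j}/Z_{-i}\Big)^{-1}.$$

This expresses $\sum_it_i^l$ as a sum over ordered rooted trees with $l$ edges, as in Ref. [15]. The vertices are labeled by linkers, alternately $A$ and $B$, with no repetition along a path from the root. Each edge has weight $k/n$.

Let $\nu$ be a limit, as $W\to\infty$, of the probability measures $\mathbb E\sum_i\delta_{t_i}/nW^2$. Then $G=n\int\log(1+\lambda t)\,d\nu$. A tree that uses $V$ distinct linkers contributes to the moment $\mu_l$ of $\nu$ a factor $\varepsilon^{l+1-V}$ times an integral independent of $n$. Thus $\mu_l$ is a polynomial in $\varepsilon$ of degree at most $l-1$.

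To bound it, label the vertices one at a time. A new linker gives a factor 1, and a repeated linker gives at most $l\varepsilon\|k\|_\infty$. There are at most $4^l$ trees, so $\mu_l\le[4(1+l\varepsilon\|k\|_\infty)]^l$. With $t_0=16e(1+\|k\|_\infty)$ we obtain

$$\int(4t/t_0)^l\,d\nu\le e^{-l}\qquad(\varepsilon\le1/l). \tag{10}$$

We now use the polynomial method of Ref. [16]. Let $T_l$ be the Chebyshev polynomial adapted to $[0,t_0]$. It is bounded by 1 on that interval and by $(4t/t_0)^l$ to the right of it. Therefore $h_l(\varepsilon)=\int T_l\,d\nu$ is a polynomial of degree at most $l$ with $|h_l|\le2$ on $[0,1/l]$. Markov's inequality for derivatives of polynomials gives $|h_l'|\le4l^3$ and $|h_l''|\le8l^6$ there.

Write

$$\log(1+\lambda t)=\lambda t-\tfrac12\lambda^2t^2+\lambda^3g_\lambda(t),\qquad g_\lambda(t)=\int_0^t\frac{z^2\,dz}{1+\lambda z}=\sum_la_l(\lambda)T_l(t),$$

where the series holds on $[0,t_0]$. The $a_l$ are analytic and decay geometrically, locally uniformly for $\lambda\notin(-\infty,-1/t_0]$. For $n\ge3$, truncate the series at $l=\lfloor n\rfloor$. The error in $\int g_\lambda\,d\nu$ is exponentially small in $n$. On $[0,t_0]$ this follows from the decay of $a_l$, and beyond $t_0$ from Eq. (10) and $g_\lambda\le t^3/3$. Taylor expansion of each $h_l$ then gives

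$$\int g_\lambda\,d\nu=\sum_la_lh_l(0)+\varepsilon\sum_la_lh_l'(0)+O(\varepsilon^2).$$

The same estimate holds for $n<3$, because $\mu_3\le C\varepsilon^2$ there. Since $\mu_1$ and $\mu_2$ are at most linear in $\varepsilon$, we have

$$G=nG_0(\lambda)+G_1(\lambda)+O(\lambda^3/n).$$

The functions $G_0$ and $G_1$ are analytic near $[0,\infty)$. Their Taylor coefficients at $\lambda=0$ come from the terms of order $\varepsilon^0$ and $\varepsilon^1$ in the $\mu_l$. It therefore suffices to identify them as formal power series.

For this we use $m$ replicas. The method is exact here, because each coefficient of $\lambda^l$ in $\log\mathbb EZ^m$ is a polynomial in $m$. By Wick's theorem and the Poisson generating functional, $\mathbb EZ^m$ is the formal Gaussian average of

$$\exp\left[n\int\Big(\prod_{r=1}^m(1+\alpha_r)-1\Big)d^2x+n\int\Big(\prod_{r=1}^m(1+\beta_r)-1\Big)d^2y\right].$$

The only nonzero contraction is between $\alpha_r(x)$ and $\beta_r(y)$, and it equals $\lambda k(x-y)/n$. A connected diagram with $L$ loops is proportional to $n^{1-L}$.

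The tree diagrams sum to the stationary value of $n[2(1+\alpha)^m-2-m\alpha^2/\lambda]$, attained at $\alpha=\lambda(1+\alpha)^{m-1}$. At $m=0$ the solution is $1+\alpha=1/p$, and the derivative with respect to $m$ is $G_{MF}$.

At one loop, the vertex on either plate is the replica matrix $n(1+\alpha)^{m-2}(1-\delta_{rr'})$. The matrix $1-\delta_{rr'}$ has one eigenvalue $m-1$ and $m-1$ eigenvalues $-1$. The one-loop diagrams therefore sum to

$$-\frac12\int\frac{d^2q}{(2\pi)^2}\Big[\log\big(1-(m-1)^2s_m^2\big)+(m-1)\log(1-s_m^2)\Big], \tag{11}$$

where $s_m=\lambda(1+\alpha)^{m-2}\hat k$. The bracket vanishes identically at $m=0$, and $s_0=\theta\hat k$. The derivative at $m=0$ is thus $-\Gamma$. Both $G_{MF}$ and $\Gamma$ are analytic near $\lambda\ge0$, which proves Eq. (6).

The logarithm in Eq. (5) describes thermal fluctuations and strengthens the attraction. It is analogous to McCullagh's determinant for permanents [17]. The rational term is due to the frozen disorder, and it is always the larger of the two in magnitude.

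### C. Screening of the grafting fluctuations

We now assume the hypotheses of Eq. (8), so that $\theta>1/3$. Divide the plates into square cells $c$ of side $d=r_0/3$, and choose for $W$ the first multiple of $d$ above $n^2\xi^2$. Since $\log(1+\lambda)\le-2\log p\le2(\log n+\xi)$, Eq. (3) gives $|G-G_W|\le C$. Note also that $\log W\le Cn^{1/5}$.

Let $N_c^A$ and $N_c^B$ be the numbers of anchors in cell $c$. Define the "charge density" $Q(x)=(N_c^A-N_c^B)/d^2$ for $x\in c$, and its smoothed versions

$$y_0=Q,\qquad y_{t+1}=k*y_t .$$

Angular brackets denote the average over both position and grafting pattern. We write $\sup_c$ and $\mathrm{osc}_c$ for the supremum and the oscillation over points within distance 1 of $c$.

Random variables will be measured in the norm $\|Y\|_*=\inf\{z:\mathbb Ee^{|Y|/z}\le2\}$. It controls all moments, and $\Pr(|Y|>z)\le2e^{-z/\|Y\|_*}$. If $Y=\int gQ$ and $g_c$ are the cell averages of $g$, then

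$$\log\mathbb Ee^{\beta Y}=2nd^2\sum_c(\cosh\beta g_c-1).$$

Taking $\beta$ of order $1/(\sqrt n\|g\|_2)$ gives $\|Y\|_*\le C\sqrt n\,\|g\|_2$.

The transform $\hat k$ is square integrable, is bounded away from $\pm1$ outside any neighborhood of the origin, and equals $1-\mathcal Aq^2/4\pi+O(q^4)$. By Plancherel's theorem, the $t$-fold convolution of $k$ has $L^2$ norm at most $Ct^{-1/2}$. Its change under a bounded translation has $L^2$ norm at most $C/t$. It follows that

$$\big\|\sup\nolimits_c|y_t|\big\|_*\le C\sqrt{\frac n{1+t}},\qquad\big\|\mathrm{osc}_c\,y_t\big\|_*\le\frac{C\sqrt n}{1+t}. \tag{12}$$

To pass from pointwise bounds to suprema, we used $y_t=k*y_{t-1}$. This bounds $\mathrm{osc}_c\,y_t$ by $C\int|y_{t-1}(x)-y_{t-1}(x_c)|\,d^2x$ over a fixed disc around the cell center $x_c$. For $t=0,1$ only boundedly many cells are involved.

Choose $M$ with $\xi^2\le2^M<2\xi^2$ and put $\tau=2^M-1$. The screening potential is

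$$v=\frac1{2n}\sum_{t=0}^{\tau-1}y_t,\qquad\text{so that}\qquad 2n(v-k*v)=Q-y_\tau. \tag{13}$$

Split it as $v=\sum_{m=0}^{M-1}v_m$, where $v_m$ contains the terms with $2^m\le t+1<2^{m+1}$. Equation (12) gives

$$\big\|\sup\nolimits_c|v_m|\big\|_*\le\frac{C2^{m/2}}{\sqrt n},\qquad\big\|\mathrm{osc}_c\,v_m\big\|_*\le\frac C{\sqrt n}. \tag{14}$$

In particular $v$ is of order $\xi/\sqrt n$, while $y_\tau$ is of order $\sqrt n/\xi$. The quantity $\omega_c=\sum_m\mathrm{osc}_c\,v_m$ satisfies $\|\omega_c\|_*\le CM/\sqrt n\le Cn^{-3/10}$.

Both bounds on $G$ will be expressed through the functional

$$J(u)=n\langle u\,(u-k*u)\rangle-\langle uQ\rangle .$$

By Eq. (13), $J(v)=-\frac12\langle vQ\rangle-\frac12\langle vy_\tau\rangle$, and the last term is $O(1)$.

The spatially averaged spectrum of $Q$ is $2n\chi(q)$, where $\chi=\mathrm{sinc}^2(q_1d/2)\,\mathrm{sinc}^2(q_2d/2)$. The kernels do not wrap around the periodic square, so

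$$\langle vQ\rangle=\sum_{t<\tau}\int\frac{d^2q}{(2\pi)^2}\,\chi\,\hat k^{\,t}.$$

Each term is bounded, and for $t\ge1$ Laplace's method gives the value $1/(\mathcal At)+O(t^{-2})$. Hence

$$J(v)=-\frac{\log\xi}{\mathcal A}+O(1). \tag{15}$$

### D. Upper bound on $G$

The upper bound requires a trial potential that never exceeds $U$ in magnitude. We obtain one by saturating each scale separately:

$$u=\sum_{m=0}^{M-1}U_m\tanh\frac{v_m}{U_m},\qquad U_m=\frac U6\,2^{-(M-m)/4}. \tag{16}$$

Then $|u|\le U$, $|u|\le\sum_m|v_m|$, and $\mathrm{osc}_c\,u\le\omega_c$.

Let $w=v-u$. The derivative of $z-U_m\tanh(z/U_m)$ is at most $|z|/U_m$. By Eq. (14) and the inequality $\xi\le\sqrt n\,U$, the root mean square of $\mathrm{osc}_c\,w$ is at most

$$C\sum_m\frac{2^{m/2}}{\sqrt n\,U_m}\cdot\frac1{\sqrt n}\le\frac C{\sqrt n}\sum_m2^{-(M-m)/4}\le\frac C{\sqrt n}.$$

Also $|w|\le\sum_m|v_m|$, which is of order $\xi/\sqrt n$. Expanding $J$ about $v$ with the help of Eq. (13), we find

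$$J(u)=J(v)+n\langle w(w-k*w)\rangle+\langle wy_\tau\rangle\le J(v)+C. \tag{17}$$

We next use a form of Morita's constrained annealing [18]. Give each linker $\gamma$ the factor $z_\gamma=pe^{\pm u(x_\gamma)}$. Here and below the upper sign refers to plate $A$. Since $u$ depends only on the cell counts, we may hold it fixed while averaging $Z\prod z_\gamma$ over the positions within the cells.

Introduce independent Poisson variables representing the number of unbound linkers in each cell of each plate, and the number of bridges from each $A$ cell $c$ to each $B$ cell $c'$. Let their means be

$$\mu_c^\pm=np\int_ce^{\pm u},\qquad\mu_{cc'}=n\theta\int_c\int_{c'}k(x-y)\,e^{u(x)-u(y)} .$$

Counting the matchings with prescribed values of these numbers gives the exact identity

$$\mathbb E\Big[Z\prod_\gamma z_\gamma\,\Big|\,\text{counts}\Big]=P\,e^{\sum\mu}\prod\frac{N!}{(nd^2)^N}. \tag{18}$$

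The product on the right runs over the $\mathcal N=2W^2/d^2$ cells of both plates. The factor $P$ is the probability that the Poisson variables add up to the given count $N$ in every cell.

The mean of $\log[N!/(nd^2)^N]$ equals $-nd^2$ plus the entropy of a Poisson variable of mean $nd^2$. That entropy is at most $\frac12\log n+C$. We now show that $P$ cancels these logarithms.

Join each $A$ cell to the $B$ cell facing it and to the four neighbors of that cell. Choose a spanning tree of the resulting graph. Once all other variables are fixed, the constraints determine the $\mathcal N-1$ variables on the tree, as one sees by removing leaves in succession. A Poisson variable of mean $\mu$ takes any given value with probability at most $\mu^{-1/2}$, and on the tree $\mu_{cc'}\ge\kappa ne^{-\omega_c}$. Therefore

$$\mathbb E\log P\le-(\mathcal N-1)\left(\tfrac12\log n-C\right).$$

Apply Jensen's inequality to Eq. (18), average over the counts, and subtract $\mathbb E\sum\log z_\gamma=W^2(2n\log p+\langle uQ\rangle)$. The result is

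$$G_W\le G_{MF}+2np\langle\cosh u-1\rangle+n\theta\Big\langle\int k(r)\,(\cosh\Delta_ru-1)\,d^2r\Big\rangle-\langle uQ\rangle+C, \tag{19}$$

where $\Delta_ru=u(x+r)-u(x)$.

The second term is bounded. If $np\le1$, it is at most $2np\,e^U=2e$. If $np>1$, then $|u|\le1$ and $\xi^2=1/p$, so it is at most $2np\langle u^2\rangle\le C$.

In the third term, the quadratic part is $n\theta\langle u(u-k*u)\rangle$, which is at most $n\langle u(u-k*u)\rangle$. The remainder is at most $n\langle\omega^4e^\omega\rangle\le Cn^{-1/5}$. Thus $G_W\le G_{MF}+J(u)+C$, and Eqs. (15) and (17) give one side of Eq. (8).

### E. Lower bound on $G$

Suppose that $b_{ij}\ge0$ vanishes whenever $K_{ij}=0$, that $p_\gamma\ge0$, and that $p_\gamma$ and the $b_{ij}$ incident on $\gamma$ add up to 1 for every linker. Then

$$\log Z\ge\Phi\equiv\sum_{ij}b_{ij}\Big(\log\frac{K_{ij}}{b_{ij}}-1\Big)-\sum_\gamma p_\gamma\log p_\gamma. \tag{20}$$

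This is a known type of bound [19,20], and $-T\Phi$ is the functional of Ref. [7]. For completeness we recall Gurvits's argument.

Let $F(z)=\prod_i(1+\sum_jK_{ij}z_j)$, so that $Z=\prod_j(1+\partial_j)F|_{z=0}$. The polynomial $F$ has nonnegative coefficients and no zeros when all $\mathrm{Im}\,z_j>0$. Applying $1+\partial_j$ and setting $z_j=0$ preserves both properties. At each step, with the other variables fixed and positive, we therefore have a polynomial $g(z)$ with real negative roots. It obeys $g(z)\le g(0)e^{zg'(0)/g(0)}$, whence $g(0)+g'(0)\ge\inf_{z>0}g(z)e^{z-1}/z$. Iteration gives

$$Z\ge\inf_{z>0}F(z)\prod_j\frac{e^{z_j-1}}{z_j}.$$

Equation (20) follows on combining this with

$$\log\Big(1+\sum_jK_{ij}z_j\Big)\ge-p_i\log p_i+\sum_jb_{ij}\log\frac{K_{ij}z_j}{b_{ij}},\qquad z_j-p_j\log z_j\ge p_j-p_j\log p_j .$$

**Trial state.** We tilt the mean-field bridges by the potential $v$ and leave the unscreened charge $S_c=\theta\int_cy_\tau$ unbound. For $i,j$ in cell $c$ in the last two formulas, put

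$$\bar b_{ij}=\frac\theta n\,k(x_i-x_j)\,e^{v(x_i)-v(x_j)},\qquad p_i=p+\frac{\max(S_c,0)}{N_c^A},\qquad p_j=p+\frac{\max(-S_c,0)}{N_c^B}. \tag{21}$$

These numbers satisfy the constraints only approximately. Define the defects

$$e_i=1-p_i-\sum_j\bar b_{ij},\qquad e_j=1-p_j-\sum_i\bar b_{ij},$$

$$R_{cc'}=n\theta\int_c\int_{c'}k(x-y)\,[1+v(x)-v(y)]-\sum_{i\in c,\,j\in c'}\bar b_{ij}.$$

Equation (13) implies the exact balance

$$\sum_{i\in c}e_i-\sum_{j\in c}e_j=\sum_{c'}(R_{cc'}-R_{c'c}). \tag{22}$$

**Size of the defects.** Condition on cell counts that all lie within a factor of 2 of $nd^2$ and for which all $\omega_c\le1$. Let

$$\eta_c=\omega_c^2+n^{-1}\Big(\sup\nolimits_c|y_\tau|+\max|N-nd^2|\Big),$$

where the maximum is over cells of either plate within distance 1 of $c$. By Section II.C, $\mathbb E\eta_c^2\le C/n$. The probability that $\eta_c$ exceeds a fixed positive constant is $O(e^{-\kappa n^{3/10}})$.

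Given also the position of $\gamma$, the sum of $\bar b$ at $\gamma$ has mean $\theta\pm\theta(v-k*v)(x_\gamma)+O(\eta_c)$. By Eq. (13), the conditional mean of $e_\gamma$ is then $O(\eta_c)$. Expanding the exponential in the same way shows that the conditional mean of $R_{cc'}/n$ is $O(\eta_c)$.

Each of these two quantities depends on $O(n)$ independent positions, and moving one anchor changes it by $O(1/n)$. McDiarmid's bounded differences inequality makes their fluctuations sub-Gaussian, with variance at most $C/n$.

Let $\mathcal G$ be the event that the above conditions on the counts hold and that all $|e_\gamma|$ and $|R_{cc'}|/n$ are below a small constant $\kappa_0$. There are only $e^{O(n^{1/5})}$ conditions. Hence $\mathcal G$ fails with probability at most $e^{-\kappa n^{3/10}}$, and

$$\mathbb E\Big[\mathbf 1_{\mathcal G}\Big(\sum_\gamma e_\gamma^2+\frac1n\sum_{cc'}R_{cc'}^2\Big)\Big]\le CW^2 .$$

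**Removal of the defects.** On $\mathcal G$ we correct $\bar b$ in two steps.

First, for each pair $c,c'$ within range, choose a path of bounded length from the $A$ cell $c$ to the $B$ cell $c'$ in the graph of Section II.D. Add $+R_{cc'},-R_{cc'},\dots,+R_{cc'}$ along its successive edges, spreading each amount uniformly over the corresponding pairs of linkers. This changes the sums only at the two ends of the path. By Eq. (22), the new defects $e'_\gamma$ have the same total $E_c$ on both plates in every cell.

Second, for all pairs $i,j$ in the same cell $c$, add

$$\frac{e_i'}{N_c^B}+\frac{e_j'}{N_c^A}-\frac{E_c}{N_c^AN_c^B}.$$

The resulting $b_{ij}$ satisfy the constraints exactly.

Only pairs closer than $r_0$ have been changed, and for these $\bar b_{ij}\ge\kappa/n$. The change is at most $C/n$ times the sum of $|e_i|$, $|e_j|$, the cell averages of $|e|$, and the nearby $|R|/n$. Thus $b_{ij}\ge0$ when $\kappa_0$ is small. With $D(x\|y)=x\log(x/y)-x+y\le(x-y)^2/y$, we also have

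$$\sum_{ij}D(b_{ij}\|\bar b_{ij})\le C\Big(\sum_\gamma e_\gamma^2+\frac1n\sum_{cc'}R_{cc'}^2\Big). \tag{23}$$

**Free energy of the trial state.** Substitute $\log K_{ij}=\log\bar b_{ij}-2\log p-v(x_i)+v(x_j)$ into Eq. (20) and use the constraints. This gives the identity

$$\Phi=\Phi_0+\sum_\gamma\pm(p_\gamma-p)\,v(x_\gamma)-\sum_{ij}D(b_{ij}\|\bar b_{ij})-\sum_\gamma D(p_\gamma\|p), \tag{24}$$

where

$$\Phi_0=\sum_{ij}\bar b_{ij}-\sum_\gamma\big[\theta+\log p\pm\theta v(x_\gamma)\big].$$

On $\mathcal G$, each of the last three sums in Eq. (24) has mean $O(W^2)$:

- The first is bounded by $\sum_c|S_c|\sup_c|v|$, and the two factors are of orders $\sqrt n/\xi$ and $\xi/\sqrt n$.
- The second is covered by Eq. (23).
- In the third, a cell contributes at most $|S_c|\log(1+C|S_c|/np)$. For $np\ge1$ this is at most $CS_c^2/np$, and $\mathbb ES_c^2\le Cnp$. For $np<1$ it is at most $|S_c|(U+C|S_c|)$, and $\mathbb ES_c^2\le C/U^2$.

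It remains to average $\Phi_0$. Write the cell-averaged densities as $n+\delta_A$ and $n+\delta_B$. Given the counts, the mean of $\sum\bar b_{ij}$ is

$$\frac\theta n\iint k(x-y)\,e^{v(x)-v(y)}\,[n+\delta_A(x)]\,[n+\delta_B(y)].$$

After symmetrization in $x$ and $y$, the term without $\delta$ contributes at least $n\theta[1+\langle v(v-k*v)\rangle]$ per unit area. The term linear in $\delta_A$ contributes

$$\theta\big\langle\delta_A\,[1+(v-k*v)+O(\omega^2e^\omega)]\big\rangle .$$

This is $O(1)$, since $\delta_A$ has mean zero and size $\sqrt n$, while $v-k*v$ and $\omega^2$ have size at most $Cn^{-1/2}$. The term linear in $\delta_B$ is similar, and the term $\delta_A\delta_B/n$ is also $O(1)$. Hence

$$\mathbb E\Phi_0/W^2\ge G_{MF}+\theta J(v)-C .$$

Outside $\mathcal G$ we use $\log Z\ge0$. Since $\mathbb E\Phi_0^2\le(nW)^C=e^{O(n^{1/5})}$, the Cauchy–Schwarz inequality shows that the contribution of this event to $\mathbb E\Phi_0$ is negligible. Finally, Eq. (15) gives $\theta J(v)\ge-\log\xi/\mathcal A-C$. This completes the proof of Eq. (8).

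## III. SATURATION AND MELTING IN COLLOIDAL-DNA SYSTEMS

### A. Fraction of unbound linkers

The density of bridges is $n(1-\varphi)=\partial G/\partial\log\lambda$, and $G$ is convex in $\log\lambda$. The function $H=n\log\lambda-G$ is therefore concave, with slope $n\varphi$. By Eq. (8),

$$H=n(\theta+\log\theta)+\frac{\log\xi}{\mathcal A}+O(1). \tag{25}$$

The slope at any point lies between the slopes of chords drawn to its right and to its left. We also use $2\le d\log\lambda/d\log(1/p)\le4$ for $\lambda\ge1$. The stronger restriction on $\xi$ in Eq. (9) keeps all the chords within the range of Eq. (8).

For $np\le1$, Eq. (25) becomes

$$H=n+\frac{\log(\sqrt n\,U)}{\mathcal A}+O(1).$$

Along the chord from $U$ to $BU$, $H$ rises by at least $\log B/\mathcal A-C$, while $\log\lambda$ rises by at most $4BU$. A sufficiently large constant $B$ gives $n\varphi\ge\kappa/U$. For $U\ge2$, the chord from $U/2$ to $U$ gives $n\varphi\le C/U$.

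For $np\ge1$, changing $p$ by a factor of 2 changes the first term of Eq. (25) by an amount of order $np$, and the rest by $O(1)$. The chord from $2p$ to $p$ gives $\varphi\le Cp$, a bound that is trivial for $p>0.3$. The chord from $p$ to $p/2$ gives $\varphi\ge\kappa p$ once $np$ exceeds a large constant.

In the remaining window $np$ is of order one, and the missing bounds follow from the monotonicity of $\varphi$ by comparison with $np=1$. This proves Eq. (9).

Mean-field theory predicts $\varphi=p\approx\lambda^{-1/2}\propto e^{\Delta G/2T}$. According to Eq. (9), this has the correct order of magnitude only for $\lambda\lesssim n^2$. Beyond that point, up to constant factors,

$$\varphi\asymp\frac1{n\log(\lambda/n^2)}\asymp\frac Tn\,\frac1{\Delta G_\times-\Delta G}, \tag{26}$$

where $\Delta G_\times$ is the value at which $\lambda=n^2$. The crossover occurs when the weight of a single bridge becomes comparable to the number of available partners.

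### B. Dimer formation

For rigid linkers of length $L$, Ref. [3] takes the bridge weight to be a constant $K=e^{-\Delta\widetilde G_*/T}$ within the cross-section $a(h')=4\pi(L^2-h'^2)$, where $2h'$ is the local gap. We adopt the same model and restore physical units. Then

$$\pi\ell^2=a,\qquad\lambda=\sigma aK,\qquad\mathcal A=a/2 .$$

The correction (5) per unit area is $\Gamma_0(\theta)/a$, where

$$\Gamma_0(\theta)=\frac12\int_0^\infty q\,dq\left[\frac{s^2}{1-s^2}+\frac12\log(1-s^2)\right],\qquad s=\frac{2\theta J_1(q)}q .$$

This universal function behaves as $\theta^2/2$ for weak binding and as $\log(1/p)$ for $p\to0$. In the regime of Eq. (8), disorder raises the free energy by $2T\log\xi+O(T)$ per cross-section.

For two spheres of radius $R$, the Derjaguin approximation is exact to leading order as $R\to\infty$. To see this, cut the contact zone into squares of side $W$, with $L\ll W\ll\sqrt{RL}$. The cuts cost $O(1/W)$ per unit area, as in Eq. (3). Since $|\partial\log Z/\partial K_{ij}|\le1$, replacing the weights in a square by their planar values costs at most $\sigma^2\int|\delta K|\,d^2r$ per unit area, which tends to zero.

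The remainder in Eq. (6) is $O(\sigma^2aK^3)$ per unit area. It holds for all $n$, and hence right up to the rim of the contact. With $\langle N\rangle=2\pi R\sigma^2\int a\,dh'$, the bridging free energy at closest separation $2h$ is

$$\frac FT=-2\pi R\int_h^L\left[\sigma(-2\log p-\theta)-\frac{\Gamma_0(\theta)}{a(h')}\right]dh'+O\big(\langle N\rangle K^3\big)+o(R), \tag{27}$$

uniformly for $4\pi\sigma L^2K\le\lambda_0$. Here $p$ and $\theta$ are evaluated at $\lambda=\sigma a(h')K$.

In this range $F/T$ is of order $\langle N\rangle K$. For a dense coating, the independent-bridge formula $F=-T\langle N\rangle\log(1+K)$ of Ref. [3] has a relative error of order $\lambda$, which need not be small. The mean-field formula has a relative error of order $K$. Equation (27) reduces this to order $K^2$.

For $\langle N\rangle\gg1$, Eq. (27) can be used as the bridging term of the dimer free energy $\epsilon_{AB}$ in Ref. [3]. The cluster fractions and the gel point of that model depend on the DNA only through $\epsilon_{AB}$, so they follow without further change. Linearizing at fixed $F/T$, and neglecting the slow variation of the translational term, gives the shift of the melting point from its mean-field value:

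$$\delta T_m\simeq-\frac{T_m^2}{|\Delta H|}\;\frac{\int_h^L(\Gamma_0/a)\,dh'}{\int_h^L\sigma\theta\,dh'}, \tag{28}$$

where $\Delta H$ is the hybridization enthalpy.

### C. Relation to experiment

We give only estimates here, and have not fitted data. The micron-sized particles analyzed in Ref. [3] have $\sigma\simeq3\times10^3\,\mu\mathrm m^{-2}$, $L\simeq20$ nm, $h\simeq13$ nm and $\Delta H=-77.2$ kcal/mol. Ignoring angular confinement, $\sigma a\approx9$, and $T^2/|\Delta H|\approx2.3$ K. For weak binding, Eq. (28) reduces to $\delta T_m\simeq-KT_m^2/2|\Delta H|$. This shift is small when $K\ll1$, which is consistent with the success of mean-field theory near melting.

The effect is larger below the melting point. For $1\gg p\gg1/n$, differentiating the two-term free energy gives $\varphi\approx p+1/(2\sigma a)$. With the parameters above the second term is about 6%. It overtakes the first roughly 8 K below the temperature at which $K=1$. These numbers are rough, because $\sigma a$ is not very large and the contact is only a few $\ell$ in radius.

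A cleaner test of Eq. (26) would measure the hybridized fraction in a flat contact much wider than $\xi\ell$. The two mean grafting densities should be closely matched, since a relative mismatch itself leaves a comparable fraction of linkers unbound.

## IV. CONCLUSION

We have calculated the component averaged binding free energy of randomly grafted DNA coatings with linker competition fully included. At moderate strength the result is the mean-field value plus an explicit integral, with a remainder of order $\lambda^3/n$. For two spheres this gives Eq. (27), which is one order more accurate in the bridge weight than the standard formula.

At strong binding the correction is $T\log\xi/\mathcal A$ per unit area, up to a bounded term. The length $\xi$ crosses over from $p^{-1/2}$ to about $\sqrt n\log(1/np)$. Beyond this crossover the unbound fraction decreases as the inverse of the hybridization free energy.

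The results concern the ideal-linker model of Eq. (1), with no steric interactions between strands. Equations (8) and (9) require a sufficiently dense coating, and we have not evaluated their constants or the threshold $n_0$.

Finally, the slow saturation is a consequence of the anchors being frozen. If they can move at fixed total number, averaging $Z$ gives every pair the same weight, and Stirling's formula returns $G_{MF}$ exactly. Otherwise identical coatings on solid and on fluid surfaces should therefore saturate according to different laws, inverse-linear in $\Delta G$ for the first and exponential for the second.
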